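# Power-Law Distributions: The Complete List of Fractal Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliazar and Klafter traced six classes of fractal probability laws back to four classes of fractal Poisson processes, obtained from multiplicative and power-law renormalizations. We determine what happens under an arbitrary group of monotone rescalings that contains the changes of units. No smoothness is assumed, and no bound on the number of parameters. There are three possibilities: **(i)** every fractal belongs to the four known classes; **(ii)** every fractal is a power-law in an explicit log-periodic *Möbius scale*, which gives two further classes; or **(iii)** the fractals are dense among all Poisson processes with finite upper tails, or among all log-periodic ones of some period. Hence there are exactly six intrinsic scales on which fractality singles out a finite-parameter family of laws. We also determine the scaling limits of independent samples under these groups. The proof rests on a classification of the closed groups of increasing homeomorphisms of the line that contain the translations.

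## 1 Introduction

A random population is fractal if, once enlarged and suitably rescaled, it cannot be told apart from the original. For populations of positive values, such as incomes or event sizes, this invariance is the usual explanation of power-laws.

Eliazar and Klafter [1] made the idea precise for Poisson processes on the positive half-line. One multiplies the intensity by $p$, moves every point by a scaling function $\phi_p$, and asks that the law be unchanged. They obtained four classes of fixed points. Each is governed by a power $aS^\alpha$ of an *intrinsic scale* $S$, which is linear, harmonic, log-linear or log-harmonic. Maxima, minima and sums of these processes give their six classes of fractal distributions: Pareto, Beta, Fréchet, Weibull, Lévy Stable, and the laws with power-law cumulants.

This picture rests on two choices: **(i)** the scaling functions are multiplicative or power-law; **(ii)** the objects studied are exact fixed points, rather than limits of samples. Would other scaling functions produce other intrinsic scales? Is the list finite?

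Extreme Value Theory answers these questions for two particular families of rescalings. Pancheva [2] found the limit laws of maxima under the maps $cx^\beta$, and Balkema [3] added a discrete limit to her list. For the same maps, limit laws of sums were obtained in [4]–[6]. Pancheva [2] also treated arbitrary monotone rescalings, under which every continuous, strictly increasing distribution function is stable. These results leave open which other families exist.

On the side of group theory, the finite-parameter groups acting on the line have been known since Lie and Brouwer (see [7]). Alper [8] classified the transitive groups whose elements are determined by a bounded number of values. On the circle, Giblin and Markovic [9] classified all closed transitive groups that contain a non-constant path. We know of no corresponding result on the line without a finiteness hypothesis.

This paper proves such a result for groups containing the changes of units, and uses it to complete the list of [1]. Two further intrinsic scales appear, and there are no others. The family of [1] also turns out to be maximal. If a single scaling function not of the form $cx^\beta$ is added to it, then fractals can be fitted exactly to any finite table of decreasing tail values.

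Section 2 classifies the groups of scaling functions. Section 3 derives their Poissonian fractals, and Section 4 their scaling limits. The classification is proved in the Appendix.

**Acronym glossary**

- IID = Independent and Identically Distributed
- CRF = Cumulative Rate Function (Subsection 3.1)
- SRF = Survival Rate Function (Subsection 3.1)
- LLT = Log-Laplace Transform (Subsection 3.3)

## 2 Classification of scaling groups

A *scaling function* is an increasing bijection of $(0,\infty)$. Scaling functions form a group $\mathcal H$ under composition, which we equip with locally uniform convergence. Closures are taken within $\mathcal H$.

A family of admissible rescalings should allow rescalings to be composed and undone, and should allow a change of measurement units.

**Definition 1.** A *scaling group* is a subgroup of $\mathcal H$ that contains all the maps $x\mapsto cx$ ($c>0$).

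### 2.1 Examples

The multiplicative and power-law scaling functions of [1] generate the *power group*
$$
\mathcal P=\{x\mapsto cx^\beta:\ c,\beta>0\}.
$$

Fix a frequency $\omega>0$, and write throughout $L=2\pi/\omega$ and $\lambda=e^{L}$. The *log-periodic group* is
$$
\mathcal H_\omega=\{\phi\in\mathcal H:\ \phi(\lambda x)=\lambda\phi(x)\text{ for all }x\}.
$$

The map $x\mapsto x^{i\omega}$ wraps the half-line around the unit circle, and every member of $\mathcal H_\omega$ induces a homeomorphism of that circle. The *Möbius group* $\mathcal M_\omega$ consists of the members that induce a Möbius automorphism of the unit disc.

Such an automorphism is a rotation composed with $w\mapsto (w+\bar\zeta)/(1+\zeta w)$, where $\zeta=\rho e^{i\delta}$ and $0\le\rho<1$. On the circle, the latter map changes the argument of $w$ by $-2\arg(1+\zeta w)$. Hence $\mathcal M_\omega$ consists of the maps $x\mapsto c\,m(x)$, where
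$$
m(x)=x\exp\left\{-\frac2\omega\arctan\frac{\rho\sin(\omega\ln x+\delta)}{1+\rho\cos(\omega\ln x+\delta)}\right\}. \tag{1}
$$
We call $m$ a *Möbius scale*.

### 2.2 The classification

These examples exhaust the possibilities.

**Theorem 1.** *Every scaling group $G$ satisfies exactly one of the following.*

1. *$G$ is contained in $\mathcal P$.*
2. *The closure of $G$ is $\mathcal M_\omega$ for some $\omega>0$.*
3. *The closure of $G$ is $\mathcal H_\omega$ for some $\omega>0$.*
4. *For every $k$, any increasing $k$-tuple of positive numbers is mapped onto any other by a member of $G$. In particular, the closure of $G$ is $\mathcal H$.*

The proof is given in the Appendix.

The map $x\mapsto x^2$ lies in no $\mathcal H_\omega$. So every scaling group that strictly contains $\mathcal P$ falls under case 4, and $\mathcal P$ is a maximal proper closed subgroup of $\mathcal H$.

## 3 Poissonian fractals of scaling groups

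In this section we find the renormalization fixed points of each group in Theorem 1.

### 3.1 Poissonian renormalizations

Consider a Poisson process on $(0,\infty)$ with a non-zero intensity measure $\mu$, which may have atoms. Its Cumulative Rate Function (CRF) is $R(\theta)=\mu((0,\theta])$, and its Survival Rate Function (SRF) is $\overline R(\theta)=\mu((\theta,\infty))$.

We call the process *ascending* if $R$ is finite on $(0,\infty)$, and *descending* if $\overline R$ is. Only these two kinds are considered. As in [1], this excludes accumulation points inside the half-line.

The map $x\mapsto1/x$ exchanges the two kinds, and conjugation by it preserves each of $\mathcal P,\mathcal M_\omega,\mathcal H_\omega,\mathcal H$. It therefore suffices to treat descending processes.

Following [1], a *renormalization* is a family $\{\phi_p\}_{p>0}$ of scaling functions with $\phi_p\circ\phi_q=\phi_{pq}$. Continuity in $p$ is not assumed. It acts by $\overline R\mapsto p\,\overline R\circ\phi_p^{-1}$, so its fixed points are the solutions of
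$$
\overline R\circ\phi_p=p\,\overline R\qquad(p>0). \tag{2}
$$
For ascending processes, $R$ replaces $\overline R$.

**Definition 2.** A Poisson process is *$G$-fractal* if it is a fixed point of a renormalization whose scaling functions belong to $G$.

### 3.2 Fixed points

**The full group.** Suppose that (2) holds. Then $\overline R$ takes every positive value. Being monotone, it is continuous, and $\overline R(0+)=\infty$.

If $\overline R$ were constant on an interval at one positive level, then by (2) it would be so at every positive level. That would require uncountably many disjoint intervals. Hence, for some $b\le\infty$, $\overline R$ is a decreasing bijection of $(0,b)$ onto $(0,\infty)$ and vanishes beyond $b$. On $(0,b)$ we have
$$
\phi_p(\theta)=\overline R^{\,-1}\big(p\overline R(\theta)\big). \tag{3}
$$
Thus the renormalization preserves $(0,b)$, and on this interval it is transitive and continuous in $p$.

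Conversely, any such SRF is fixed by the renormalization (3), extended by the identity beyond $b$.

**The power group.** Let $\phi_p\in\mathcal P$.

- If $b=\infty$, then $\phi_p$ has no fixed point for $p\ne1$. So $\phi_p(x)=c(p)x$.
- If $b<\infty$, then $\phi_p$ fixes $b$. So $\phi_p(x)=b(x/b)^{c(p)}$.

In both cases $c(p)$ is continuous and multiplicative, hence a power of $p$. Equation (2) then gives $\overline R(\theta)=a\theta^{-\alpha}$ in the first case, and $\overline R(\theta)=a(\ln(b/\theta))^\alpha$ in the second. Up to a change of units, these are the fixed points found in [1].

**The log-periodic group.** Let $\phi_p\in\mathcal H_\omega$. If $b$ were finite, all the $\phi_p$ would fix $b/\lambda$, contradicting transitivity. So $b=\infty$. The ratio $\overline R(\lambda\theta)/\overline R(\theta)$ is invariant under the $\phi_p$, and is therefore constant. Hence, for some $\alpha>0$,
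$$
\overline R(\lambda\theta)=\lambda^{-\alpha}\,\overline R(\theta)\qquad(\theta>0). \tag{4}
$$
Conversely, if a continuous and strictly decreasing SRF satisfies (4), then the maps (3) belong to $\mathcal H_\omega$.

**The Möbius group.** Let $\phi_p\in\mathcal M_\omega$. Again $b=\infty$, so the renormalization induces a continuous one-parameter group of Möbius maps that is transitive on the circle. Hyperbolic and parabolic one-parameter groups fix a point of the circle. The induced group is therefore elliptic, that is, Möbius-conjugate to the rotations.

Consequently there are a Möbius scale $m$ and an exponent $\varepsilon\neq0$ with $m(\phi_p(x))=p^\varepsilon m(x)$. Equation (2) gives $\overline R=a\,m^{-\alpha}$.

The converse follows from an observation valid in any scaling group $G$:
$$
\text{if }f\in G,\text{ then }\overline R=f^{-\alpha}\text{ is fixed by }\ \phi_p(x)=f^{-1}\big(p^{-1/\alpha}f(x)\big). \tag{5}
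$$
Here $f^{-\alpha}$ is a pointwise power, and $f^{-1}(\cdot)$ is the inverse function.

We conclude:

**Theorem 2.** *The descending $G$-fractals have exactly the following SRFs, where $a,b,\alpha>0$.*

- *For $G=\mathcal P$: $a\theta^{-\alpha}$, and $a(\ln(b/\theta))^\alpha$ on $0<\theta<b$.*
- *For $G=\mathcal M_\omega$: $a\,m(\theta)^{-\alpha}$, with $m$ given by (1).*
- *For $G=\mathcal H_\omega$: all continuous, strictly decreasing solutions of (4).*
- *For $G=\mathcal H$: all continuous, unbounded SRFs that decrease strictly while positive.*

### 3.3 Möbius Poissonian fractals

Theorem 2 yields two classes beyond those of [1]. The *Möbius-harmonic* fractals have SRF $a\,m(\theta)^{-\alpha}$. Their reciprocals are the *Möbius-linear* fractals, with CRF $a\,m(\theta)^{\alpha}$. Indeed, $1/m(1/\theta)$ is the scale (1) with $\delta$ replaced by $-\delta$.

The local exponent of these fractals oscillates according to the Poisson kernel:
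$$
\frac{d\ln m(\theta)}{d\ln\theta}=\frac{1-\rho^2}{1+2\rho\cos(\omega\ln\theta+\delta)+\rho^2}.
$$
At $\rho=0$ they reduce to the harmonic and linear fractals.

The maximal, minimal and aggregative projections of [1] give three classes of fractal distributions.

- The maximum of a Möbius-harmonic fractal has the *Möbius–Fréchet* distribution function $\exp\{-a\,m(\theta)^{-\alpha}\}$.
- The minimum of a Möbius-linear fractal has the *Möbius–Weibull* survival function $\exp\{-a\,m(\theta)^{\alpha}\}$.
- For $\alpha<1$, the sum $X$ of the points of a Möbius-harmonic fractal has the *Möbius–Lévy* law. Its Log-Laplace Transform (LLT) is
$$
-\ln \mathbf E\,e^{-\theta X}=a\theta\int_0^\infty e^{-\theta x}m(x)^{-\alpha}\,dx .
$$

Fix $m$ and $\alpha$, and take $\phi_p$ from (5) with $f=m$. Among all positive-valued distributions $F$, the Möbius–Fréchet laws are the only fixed points of $F\mapsto(F\circ\phi_p^{-1})^p$. To see this, apply (2) to $-\ln F$ and use transitivity. Taking reciprocals gives the corresponding statement for the Möbius–Weibull laws.

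Log-periodic power-laws are familiar from discrete scale invariance [10], and the laws above belong to the infinite-dimensional semistable and max-semistable families (see [11]). What distinguishes them within those families is their invariance under a continuous renormalization drawn from a finite-parameter scaling group.

### 3.4 Interim summary

It remains to describe cases 3 and 4 of Theorem 1 when $G$ is not closed. Convergence of SRFs will always mean convergence at the continuity points of the limit.

Given any SRF and any $\alpha>0$, put $u(y)=-\alpha^{-1}\ln\overline R(e^y)$. Let $A_n$ denote averaging over the window $[y,y+1/n]$. The functions
$$
u_n(y)=\big(A_n\min(u,n)\big)(y)+y/n
$$
are increasing homeomorphisms of the line that converge to $u$. If $\overline R$ satisfies (4), use instead
$$
u_n(y)=(1-1/n)(A_nu)(y)+y/n,
$$
which also commutes with translation by $L$. Setting $f_n(\theta)=\exp u_n(\ln\theta)$, we obtain
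$$
f_n^{-\alpha}\to\overline R,\quad\text{with }f_n\in\mathcal H,\text{ and with }f_n\in\mathcal H_\omega\text{ if (4) holds.} \tag{6}
$$
The $f_n$ may be taken from any dense subgroup. Combining (5) and (6) with Theorems 1 and 2 gives the main result.

**Theorem 3.** *Let $G$ be any scaling group. According to the four cases of Theorem 1:*

1. *Every $G$-fractal is linear, harmonic, log-linear or log-harmonic.*
2. *Every $G$-fractal is Möbius-linear or Möbius-harmonic, with frequency $\omega$.*
3. *Every SRF satisfying (4) is a limit of $G$-fractal SRFs.*
4. *Every SRF is a limit of $G$-fractal SRFs. Moreover, for any $0<\theta_1<\dots<\theta_k$ and $r_1>\dots>r_k>0$, some $G$-fractal has $\overline R(\theta_i)=r_i$ for all $i$.*

Table 1 lists the classes of cases 1 and 2. In each row the indicated rate function equals $aS(\theta)^\alpha$.

**Table 1. The six intrinsic scales**

| Class | Scale $S(\theta)$ | Rate function | Group |
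|---|---|---|---|
| Linear | $\theta$ | CRF | any |
| Harmonic | $1/\theta$ | SRF | any |
| Log-linear | $\ln(\theta/b)$, $\theta>b$ | CRF | $\mathcal P$ |
| Log-harmonic | $\ln(b/\theta)$, $\theta<b$ | SRF | $\mathcal P$ |
| Möbius-linear | $m(\theta)$ | CRF | $\mathcal M_\omega$ |
| Möbius-harmonic | $1/m(\theta)$ | SRF | $\mathcal M_\omega$ |

## 4 Scaling limits of samples

In this section we pass from fixed points to limits. Let $\xi,\xi_1,\xi_2,\dots$ be IID positive random variables.

**Definition 3.** A descending Poisson process is a *$G$-limit* if, for some law of $\xi$ and some sequence $g_n\in G$,
$$
\overline R_n(\theta):=n\,\mathbf P\big(g_n(\xi)>\theta\big)\longrightarrow\overline R(\theta). \tag{7}
$$

Condition (7) is the standard criterion for the rescaled sample $\{g_n(\xi_i)\}_{i\le n}$ to converge to the Poisson process [12]. It is also equivalent to convergence of the distribution function of the sample's maximum to $\exp\{-\overline R\}$ on $(0,\infty)$. No regularity is imposed on the law of $\xi$ or on the sequence $g_n$.

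In Subsections 4.1 and 4.2 we use the coordinate $y=\ln\theta$, and regard the $g_n$ as maps of the line. With $\overline F(y)=\mathbf P(\ln\xi>y)$ and $T(y)=\overline R(e^y)$, condition (7) reads $n\overline F(g_n^{-1}y)\to T(y)$.

### 4.1 Log-periodic limits

Let $g_n\in\mathcal H_\omega$. Take $y,y'$ with $T(y),T(y')>0$, such that $T$ is continuous at $y,y',y+L,y'+L$. Let $c>T(y')/T(y)$ and $n'=\lfloor cn\rfloor$.

For large $n$ we have $\overline F(g_{n'}^{-1}y')<\overline F(g_n^{-1}y)$, and hence $g_{n'}^{-1}y'>g_n^{-1}y$. Add $L$ to both sides, apply $n\overline F$, and pass to the limit. This gives $T(y'+L)/c\le T(y+L)$. Letting $c$ decrease to $T(y')/T(y)$ yields
$$
T(y'+L)/T(y')\le T(y+L)/T(y).
$$

By symmetry, the ratio is a constant $\kappa$. Since $T$ is positive on a left half-line, $\kappa>0$, and so $T$ is positive everywhere. Since $T(\infty)=0$, $\kappa<1$. By right-continuity, $T(y+L)=\kappa T(y)$ for all $y$. Thus every $\mathcal H_\omega$-limit satisfies (4).

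### 4.2 Power limits and Möbius limits

Let $G$ be $\mathcal P$ or $\mathcal M_\omega$. We use the quantile method of Extreme Value Theory [12]. For $s>0$ put
$$
\psi(s)=\inf\{y:T(y)\le s\}\in[-\infty,\infty).
$$
This function is non-increasing and right-continuous, and $\psi(s)\le y$ if and only if $T(y)\le s$.

Define $Q$ from $\overline F$ in the same way. Convergence of monotone functions implies convergence of their inverses, so $\psi_n(s):=g_n(Q(s/n))\to\psi(s)$ at the continuity points of $\psi$.

Fix $c>0$, and put $n'=\lfloor cn\rfloor$ and $h_n=g_{n'}g_n^{-1}\in G$. Then $h_n(\psi_n(s))=\psi_{n'}(sn'/n)$. Hence, whenever $\psi$ is continuous at $s$ and at $cs$,
$$
\psi_n(s)\to\psi(s)\quad\text{and}\quad h_n(\psi_n(s))\to\psi(cs). \tag{8}
$$

Call $\psi$ *rich* if it takes two distinct finite values (when $G=\mathcal P$), or three values distinct modulo $L$ (when $G=\mathcal M_\omega$).

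**The rich case.** By right-continuity there are two, respectively three, open intervals $J_i$ such that any choice of $s_i\in J_i$ gives such values. For $c$ close to 1, choose the $s_i$ so that $s_i$ and $cs_i$ are continuity points in $J_i$.

An affine map depends continuously on two distinct points and their distinct images. The same holds for a Möbius map with three points. So by (8) the maps $h_n$ converge to some $\phi_c\in G$, and
$$
\psi(cs)=\phi_c(\psi(s)), \tag{9}
$$
where $\phi_c(-\infty)=-\infty$. This holds outside a countable set of $s$, and then for all $s$ by right-continuity.

Composition extends (9) to every $c>0$. Richness makes $\phi_c$ unique, so $\phi_c\circ\phi_d=\phi_{cd}$. Finally, (9) says that $T(\phi_cy)\le cs$ if and only if $T(y)\le s$. Hence $T\circ\phi_c=cT$, and the limit is $G$-fractal.

**The remaining case for $\mathcal P$.** Here $\psi$ has a single finite value $\ln b$. The intensity is then a single atom:
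$$
\overline R(\theta)=a\ \ (\theta<b),\qquad\overline R(\theta)=0\ \ (\theta\ge b). \tag{10}
$$

**The remaining cases for $\mathcal M_\omega$.** By Subsection 4.1, $\psi$ is finite and $\psi(\kappa s)=\psi(s)+L$. If $\psi$ takes one value modulo $L$, the intensity is carried by a geometric lattice:
$$
\overline R(\theta)=a\,\lambda^{-\alpha\lfloor\log_\lambda(\theta/b)\rfloor}. \tag{11}
$$

Suppose that $\psi$ takes exactly two values modulo $L$. It is then a step function whose steps alternate between two points $u\ne v$ of the circle. Take three consecutive steps, with values $u,v,u$.

For $c$ slightly above 1, choose $s_1,s_2$ inside the first step and $s_3,s_4$ inside the second. Choose them so that $cs_1$ lies inside the first step, $cs_2$ and $cs_3$ inside the second, and $cs_4$ inside the third.

By (8), the points $w_j=\exp\{i\omega\psi_n(s_j)\}$ tend to $u,u,v,v$, while their images under $h_n$ tend to $u,v,v,u$. The cross-ratio
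$$
\frac{|w_1-w_2|\,|w_3-w_4|}{|w_1-w_3|\,|w_2-w_4|}
$$
thus tends to 0 for the points and to 1 for their images. Möbius maps preserve it, so this case cannot occur.

### 4.3 Realization of the limits

Every $G$-fractal is a $G$-limit. Let $\xi$ have survival function $\min(1,\overline R)$ and take $g_n=\phi_n$. Then $\overline R_n=\min(n,\overline R)$.

Next, suppose that $f_n\in G$ and $f_n^{-\alpha}\to\overline R$. Let $\xi$ be Pareto, with $\mathbf P(\xi>x)=x^{-\alpha}$ for $x>1$, and take $g_n(x)=f_n^{-1}(n^{-1/\alpha}x)$. Then $\overline R_n=\min(n,f_n^{-\alpha})\to\overline R$.

By (6), this realizes every SRF in $\mathcal H$, and every solution of (4) in $\mathcal H_\omega$. It also realizes (11) in $\mathcal M_\omega$. Indeed, for $\delta=\pi$ and $\rho\to1$, the scale (1) tends to $\lambda^{\lfloor\log_\lambda x\rfloor+1/2}$ off the powers of $\lambda$, and changes of units supply $a$ and $b$.

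To realize (10) in $\mathcal P$, let $V$ be uniform on $(0,1)$, and take
$$
\xi=\exp\{-e^{-1/V}\},\qquad g_n(x)=b\,x^{\exp(n/a)}.
$$
Then $\overline R_n(\theta)=0$ for $\theta\ge b$. For $\theta<b$ and large $n$,
$$
\overline R_n(\theta)=\frac{n}{n/a-\ln\ln(b/\theta)}\longrightarrow a. \tag{12}
$$

We conclude:

**Theorem 4.** *The $G$-limits are exactly the following.*

- *For $G=\mathcal P$: the harmonic fractals, the log-harmonic fractals, and the atoms (10).*
- *For $G=\mathcal M_\omega$: the Möbius-harmonic fractals and the lattices (11).*
- *For $G=\mathcal H_\omega$: all descending processes satisfying (4) for some $\alpha>0$.*
- *For $G=\mathcal H$: all descending processes.*

In terms of maxima, the first item is contained in [2], [3], and the last is close to [2]. Theorem 1 shows that the limits under every scaling group are covered by these four items.

### 4.4 Aggregates

The Laplace transform of the sum $\sum_{i\le n}g_n(\xi_i)$ is $(1-\Psi_n(\theta)/n)^n$, where
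$$
\Psi_n(\theta)=\theta\int_0^\infty e^{-\theta x}\,\overline R_n(x)\,dx.
$$
Suppose that these sums converge in law to a finite random variable with LLT $\Psi$. Then $\Psi_n\to\Psi$.

By the extended continuity theorem for Laplace transforms ([13], Section XIII.1), the measures $\overline R_n(x)dx$ converge vaguely on $[0,\infty)$ to the measure with transform $\Psi(\theta)/\theta$. Their densities are non-increasing. The limit therefore consists of a mass $d\ge0$ at the origin and a non-increasing density $\overline R$, and $\overline R_n\to\overline R$. Also, $\overline R(\infty)=\Psi(0+)=0$. Thus
$$
\Psi(\theta)=d\,\theta+\theta\int_0^\infty e^{-\theta x}\,\overline R(x)\,dx,
$$
where $\overline R$ is either zero or the SRF of a $G$-limit, integrable at the origin. The last term is the LLT of the sum of the points of that Poisson process.

Conversely, for $\mathcal P$ and $\mathcal M_\omega$, the constructions of Subsection 4.3 give $\Psi_n\to\Psi$ with $d=0$ whenever $\overline R$ is integrable at the origin. This follows by dominated convergence:

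- For fractals, $\overline R_n\le\overline R$.
- For (11), $\overline R_n(x)$ is bounded by a constant times $x^{-\alpha}$, because $m(x)\ge\lambda^{-1/2}x$.
- For (10), equation (12) gives $\overline R_n\le2a$ on $(be^{-n},b)$ for large $n$. The integral of $\overline R_n$ over $(0,be^{-n})$ is at most $nbe^{-n}$.

We conclude:

**Theorem 5.** *Up to an additive constant, the non-degenerate limit laws of $\sum_{i\le n}g_n(\xi_i)$ are exactly the following.*

- *For $g_n\in\mathcal P$: the one-sided Lévy Stable laws, and the laws whose cumulant of order $j$ is $a\,b^j j^{-\alpha}$, with $a,b>0$ and $\alpha\ge0$.*
- *For $g_n\in\mathcal M_\omega$: the Möbius–Lévy laws, and the laws of $b\sum_{j\in\mathbb Z}\lambda^jN_j$. Here the $N_j$ are independent Poisson variables with means $a\lambda^{-\alpha j}$, where $a,b>0$ and $0<\alpha<1$.*

The cumulants for $\alpha>0$ are those computed in [1] for log-harmonic fractals. The endpoint $\alpha=0$ comes from (10), and is $b$ times a Poisson variable.

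## 5 Conclusions

The four Poissonian fractals of [1] came from two particular kinds of renormalization. We have allowed any group of monotone rescalings that contains the changes of units.

Only two kinds of group confine their fractals to a finite-parameter family. Subgroups of the power group give the linear, harmonic, log-linear and log-harmonic scales. Möbius groups give the Möbius-linear and Möbius-harmonic scales. Under every other group, fractals approximate all descending processes, or all log-periodic ones of some period.

Passing from fixed points to limits of samples adds just one discrete family in each finite-parameter case: the single atom and the geometric lattice.

## 6 Appendix: proof of Theorem 1

We work in the coordinate $y=\ln x$. Thus $G$ is a group of increasing homeomorphisms of $\mathbb R$ that contains the group $\mathcal T$ of translations $\tau_s(y)=y+s$, and $\mathcal P$ is the group of increasing affine maps. Locally uniform convergence makes $G$ a metrizable topological group.

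If $g$ normalizes $\mathcal T$, then $s\mapsto g(s)-g(0)$ is additive and increasing, so $g$ is affine. This fact is used several times.

We raise the degree of transitivity by deformations that fix finitely many points, a plan taken from Giblin and Markovic [9]. Here the deformations are continua rather than paths, and they are controlled by an exchange property.

### 6.1 Tools

A *continuum* is a non-empty, compact, connected metric space. We use three published results.

**Boundary bumping** ([14], Chapter V). Let $K$ be a continuum. Every component of a non-empty proper closed subset of $K$ meets the boundary of that subset. Every open set containing a proper subcontinuum of $K$ contains a strictly larger subcontinuum.

**Solodov's theorem** ([7], Theorem 6.12; [15], Theorem 1.3). Consider a group of increasing homeomorphisms of an open interval with no common fixed point, in which each non-trivial element has at most one fixed point. Then a continuous monotone map onto $\mathbb R$ semi-conjugates the group to a group of increasing affine maps.

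If the group is transitive, this map is a conjugacy, because the set on which it is locally constant is invariant.

**The Giblin–Markovic theorem** ([9], Theorem 1.2). Consider a closed transitive group of orientation-preserving circle homeomorphisms that contains a non-constant path. It is conjugate to one of the following, for some $j\ge1$: the rotation group; the $j$-fold cover $\mathrm{PSL}_j(2,\mathbb R)$ of the Möbius group; or the group of all orientation-preserving homeomorphisms commuting with the rotation of order $j$.

We also need a version for continua of the mountain-climbing theorem [16].

**Lemma 1.** *Let $f,f'$ be continuous real functions on continua $K,K'$, with $f(K)\subseteq f'(K')$. Then the set $\{(h,h'):f(h)=f'(h')\}$ contains a continuum $M$ that projects onto $K$.*

*If $f(K)=f'(K')$, then $M$ can be chosen to contain $(p,p')$ and $(q,q')$, for any prescribed minimizers $p,p'$ and maximizers $q,q'$.*

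*Proof.* If $f$ is constant, take $M=K\times\{h'\}$ for a suitable $h'$, or $M=K\times K'$ when the ranges agree. Otherwise let $f(K)=[t_0,t_1]$, and fix $\varepsilon>0$.

Choose a finite sequence in $K$ from a minimizer $p$ to a maximizer $q$, with steps shorter than $\varepsilon$, that passes within $\varepsilon$ of every point. Choose a finite sequence in $K'$, with steps shorter than $\varepsilon$, from a point where $f'=t_0$ to a point where $f'=t_1$.

If the ranges agree, let the second sequence run from $p'$ to $q'$. If not, end it at its first point with $f'\ge t_1$, and start it at the last earlier point with $f'\le t_0$.

List the values of $f$ and $f'$ along the two sequences. Alter them, by amounts that tend to zero with $\varepsilon$, so that both lists start at $t_0$ and end at $t_1$, and all the other entries of the two lists are distinct numbers in $(t_0,t_1)$. Linear interpolation gives functions $u$ on $[0,N]$ and $u'$ on $[0,N']$.

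The set $\{(s,s'):u(s)=u'(s')\}$ is a finite polygonal graph. The corners $(0,0)$ and $(N,N')$ have degree one, and all other vertices have degree two. Hence a path in the graph joins these corners.

Round both coordinates along this path to integers. This gives a sequence in $K\times K'$ with small steps, along which $|f-f'|$ is small, and whose projection is $\varepsilon$-dense in $K$. Any subsequential Hausdorff limit as $\varepsilon\to0$ is a continuum with the required properties. ∎

### 6.2 A closure operation

For a finite set $A\subset\mathbb R$, let $G_A$ be the subgroup of $G$ fixing each point of $A$. Let $H_A$ be the union of all continua in $G_A$ that contain the identity. Products and inverses of continua are continua, so $H_A$ is a group. Define
$$
\operatorname{cl}(A)=\{z\in\mathbb R:\ h(z)=z\text{ for all }h\in H_A\}.
$$
This is a closed set containing $A$. For $g\in G$ we have $gH_Ag^{-1}=H_{gA}$, and hence $\operatorname{cl}(gA)=g\operatorname{cl}(A)$. In particular, $H_\emptyset$ is normal in $G$.

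We write $Aa$ for $A\cup\{a\}$, and $K(a)$ for $\{h(a):h\in K\}$. Three properties follow from the definition.

**(P1)** *If $B\subseteq\operatorname{cl}(A)$ is finite, then $\operatorname{cl}(B)\subseteq\operatorname{cl}(A)$.* Each continuum in $G_A$ through the identity lies in $G_B$, so $H_A\subseteq H_B$.

**(P2)** *$H_A$ is transitive on each component of $\mathbb R\setminus\operatorname{cl}(A)$.* The orbit of a point $z$ in such a component is a union of intervals $K(z)$ containing $z$, so it is a non-degenerate interval. It is open, because $H_A$ is transitive on it. These open orbits partition the component, so there is only one.

**(P3)** *If $z\in\operatorname{cl}(A)$, then $h(z)$ is constant as $h$ ranges over any continuum $K\subseteq G_A$.* Indeed, $h_0^{-1}K\subseteq H_A$ for each $h_0\in K$.

**Lemma 2 (exchange).** *If $z\in\operatorname{cl}(Ba)$ and $z\notin\operatorname{cl}(B)$, then $a\in\operatorname{cl}(Bz)$.*

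*Proof.* Suppose not, and let $I$ be the component of $\mathbb R\setminus\operatorname{cl}(Bz)$ containing $a$.

Since $z\notin\operatorname{cl}(B)$, some continuum $K_0\subseteq G_B$ contains the identity and an element that moves $z$. Let $K_1$ be the component of the identity in $\{h\in K_0:h(z)=z\}$. Then $K_1\ne K_0$ and $K_1\subseteq H_{Bz}$, so $K_1(a)\subset I$.

By boundary bumping there is a continuum $K$ with $K_1\subsetneq K\subseteq K_0$ and $K(a)\subset I$. Since $K_1$ is a component, some element of $K$ moves $z$.

The set $K(a)$ is a compact subinterval of $I$. By (P2), there is a continuum $K'\subseteq G_{Bz}$ with $K'(a)\supseteq K(a)$. Lemma 1 gives a continuum $M$ of pairs $(h,h')$ with $h(a)=h'(a)$ that projects onto $K$.

The elements $h^{-1}h'$, for $(h,h')\in M$, form a continuum in $G_{Ba}$. By (P3), the value $h^{-1}h'(z)=h^{-1}(z)$ is the same for all $h\in K$. As $K$ contains the identity, every element of $K$ fixes $z$. This is a contradiction. ∎

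Let $k$ be the least size of a set $A$ with $\operatorname{cl}(A)\ne A$, and put $k=\infty$ if there is no such set. Since $\mathcal T\subseteq H_\emptyset$, we have $k\ge1$.

By (P2), the points of an increasing tuple can be moved into place one at a time, from left to right. Hence *$G$ is transitive on increasing $j$-tuples for every finite $j\le k$.*

If $k=\infty$, this is case 4 of the theorem. Density follows because a monotone map that agrees with a given homeomorphism on a fine grid is uniformly close to it there.

### 6.3 The case $2\le k<\infty$

**Lemma 3.** *If $|A|=k$, then $\operatorname{cl}(A)=\mathbb R$. Consequently, every continuum in $G_A$ is a single point.*

*Proof.* Put $F=\operatorname{cl}(A)$. By transitivity on $k$-tuples, $F\ne A$.

Take $a\in A$ and $z\in F\setminus A$, and put $B=A\setminus\{a\}$. Since $\operatorname{cl}(B)=B$, Lemma 2 and (P1) give $\operatorname{cl}(Bz)=F$. Repeating such replacements shows that every $k$-point subset of $F$ has closure $F$. Hence any element of $G$ that maps one such subset onto another preserves $F$.

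A $k$-point set has $k+1$ complementary intervals, which we number from left to right. Choose $k+1$ points of $F$ and omit the $j$-th. The resulting set has a point of $F$ in its $j$-th complementary interval. By transitivity, the same holds for every $k$-point subset of $F$, and for every $j$.

The two outer intervals show that $F$ has no least and no greatest element. Being closed, $F$ is unbounded in both directions.

Any two points of $F$ are therefore the first two points of some $k$-point subset of $F$; here we use $k\ge2$. So a point of $F$ lies between them. Since $F$ is closed, $F=\mathbb R$. The last assertion follows from (P3). ∎

**Lemma 4.** *Let $|B|=k-1$ and $a\notin B$. Then $f(h)=h(a)$ is injective on every continuum $K\subseteq G_B$. In particular, $H_B$ acts freely on $\mathbb R\setminus B$.*

*Proof.* We first show that $f$ has a unique maximizer and a unique minimizer on each subcontinuum $C$ of $K$.

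Let $p$ be a minimizer, and let $q,q'$ be maximizers. Lemma 1, applied to two copies of $C$, joins $(p,p)$ to $(q,q')$ by a continuum of pairs with $h(a)=h'(a)$. Along it, the elements $h^{-1}h'$ form a continuum in $G_{Ba}$, which is a single point by Lemma 3. Hence $q=q'$. Minimizers are treated in the same way.

Now let $t_0=\min_K f$, and fix $h\in K$. For $t_0\le t\le f(h)$, let $C_t$ be the component of $h$ in $\{f\ge t\}$. By boundary bumping, the minimum of $f$ on $C_t$ is $t$. Let $\gamma(t)$ be the unique minimizer. Then $\gamma(t_0)$ is the minimizer of $f$ on $K$, and $\gamma(f(h))=h$.

The map $\gamma$ is continuous. To see this, let $t_n\to t$, and let $g$ be a limit point of $\gamma(t_n)$. Then $f(g)=t$, so it suffices to show that $g\in C_t$. This is clear if $t=t_0$. Otherwise $g$ lies in $\bigcap_{t'<t}C_{t'}$. This nested intersection is a continuum in $\{f\ge t\}$ containing $h$, so it lies in $C_t$.

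Thus every $h\in K$ is joined to the minimizer of $f$ on $K$ by a path on which $f\le f(h)$. If $f(h)=f(h')$, the union of the two paths is a continuum on which both $h$ and $h'$ are maximizers. Hence $h=h'$. ∎

**Lemma 5.** *Let $|D|=k-2$. A non-trivial element of $H_D$ has at most one fixed point in $\mathbb R\setminus D$.*

*Proof.* Let $h_0\in H_D$ fix a point $c$ in a component $I$ of $\mathbb R\setminus D$. Take a continuum $K\subseteq G_D$ containing $h_0$ and the identity, and take $b\in I$ to the left of $K(c)$.

Since $\operatorname{cl}(Db)=Db$, (P2) gives a continuum $K'\subseteq G_{Db}$ through the identity with $K'(c)\supseteq K(c)$. By Lemma 4 and compactness, evaluation at $c$ is a homeomorphism of $K'$ onto $K'(c)$. Let $\sigma$ be its inverse, so that $\sigma(c)$ is the identity.

The elements $\sigma(h(c))^{-1}h$, for $h\in K$, form a continuum in $G_{Dc}$ that contains $h_0$ and the identity. So $h_0\in H_{Dc}$. By Lemma 4, either $h_0$ is trivial or it has no fixed point outside $Dc$. ∎

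We can now finish this case. Let $|D|=k-2$, and let $I$ be a component of $\mathbb R\setminus D$. Applying (P2) to $D$ and to the sets $Dc$ shows that $H_D$ is transitive on increasing pairs in $I$. By Lemma 5 it acts faithfully on $I$, and Solodov's theorem applies. Its action on $I$ is therefore conjugate to that of the full group of increasing affine maps.

The commutator subgroup of the affine group consists of the translations. Therefore *a non-trivial element of $H_D$ has a fixed point in $I$ if and only if it lies outside $[H_D,H_D]$.*

This criterion does not depend on $I$. If $D$ were non-empty, an element outside $[H_D,H_D]$ would have fixed points in two different components, contradicting Lemma 5. Hence $D=\emptyset$ and $k=2$.

The criterion now gives $\mathcal T\subseteq[H_\emptyset,H_\emptyset]$. The latter group acts freely and $\mathcal T$ is transitive, so the two are equal. Hence $\mathcal T$ is normal in $G$, and $G$ consists of affine maps. This is case 1.

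### 6.4 The case $k=1$

By translation, $\operatorname{cl}(\{0\})$ contains some $s\ne0$. Let $K\subseteq G$ be a continuum through the identity, and let $y\in\mathbb R$. The elements $\tau_{-h(y)}\,h\,\tau_y$, for $h\in K$, form a continuum in $G_{\{0\}}$ through the identity. They therefore fix $s$, which means that $h(y+s)=h(y)+s$. Thus $\tau_s$ commutes with $H_\emptyset$.

Let $Z$ be the centralizer of $H_\emptyset$ in $G$. It is non-trivial and normal in $G$. Its elements commute with $\mathcal T$, so it is a closed subgroup of $\mathcal T$.

If $Z=\mathcal T$, then $G$ normalizes $\mathcal T$, and we are in case 1. Otherwise $Z$ is generated by some $\tau_\ell$ with $\ell>0$. Conjugation by an increasing map preserves this positive generator, so all of $G$ commutes with $\tau_\ell$.

The closure $\overline G$ then induces a group $\Gamma$ of homeomorphisms of the circle $\mathbb R/\ell\mathbb Z$. Since $\tau_\ell\in G$, the group $\overline G$ consists of all lifts of members of $\Gamma$. Convergent circle maps have convergent lifts, so $\Gamma$ is closed. It contains the rotations, and the Giblin–Markovic theorem leaves three possibilities.

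- **$\Gamma$ is conjugate to the rotation group.** Then it is abelian, and so it equals the rotation group. Hence $G=\mathcal T$, which is case 1.

- **$\Gamma=f\,\mathrm{PSL}_j(2,\mathbb R)f^{-1}$.** Every circle subgroup of $\mathrm{PSL}_j(2,\mathbb R)$ is conjugate within that group to the rotations. We may therefore assume that $f$ normalizes the rotations. A lift of $f$ is then affine, so $f$ is a rotation and $\Gamma=\mathrm{PSL}_j(2,\mathbb R)$. Hence $\overline G=\mathcal M_\omega$ with $\omega=2\pi j/\ell$, which is case 2.

- **$\Gamma$ is the centralizer of an element of order $j$.** That element commutes with all rotations, so it is itself a rotation. Hence $\overline G$ consists of all increasing homeomorphisms commuting with $\tau_{\ell/j}$. Thus $\overline G=\mathcal H_\omega$ with $\omega=2\pi j/\ell$, which is case 3.

Finally, $\mathcal P$ is closed, and the groups $\mathcal M_\omega$, $\mathcal H_\omega$ and $\mathcal H$ are distinct and not contained in $\mathcal P$. The four cases are therefore mutually exclusive. ∎

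## References

[1] I. Eliazar and J. Klafter, Power-law distributions: beyond Paretian fractality, arXiv:0804.3300 (2008).

[2] E. Pancheva, Limit theorems for extreme order statistics under nonlinear normalization, *Lecture Notes in Math.* 1155 (1985) 284–309.

[3] G. Balkema, New power limits for extremes, *Extremes* 16 (2013) 457–485.

[4] M. Schlather, Limit distributions of norms of vectors of positive i.i.d. random variables, *Ann. Probab.* 29 (2001) 862–881.

[5] G. Ben Arous, L. Bogachev and S. Molchanov, Limit theorems for sums of random exponentials, *Probab. Theory Related Fields* 132 (2005) 579–612.

[6] A. Janßen, Limit laws for power sums and norms of i.i.d. samples, *Probab. Theory Related Fields* 146 (2010) 515–533.

[7] É. Ghys, Groups acting on the circle, *Enseign. Math.* 47 (2001) 329–407.

[8] T. M. Alper, A classification of all order-preserving homeomorphism groups of the reals that satisfy finite uniqueness, *J. Math. Psych.* 31 (1987) 135–154.

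[9] J. Giblin and V. Markovic, Classification of continuously transitive circle groups, *Geom. Topol.* 10 (2006) 1319–1346.

[10] D. Sornette, Discrete-scale invariance and complex dimensions, *Phys. Rep.* 297 (1998) 239–270.

[11] E. Pancheva, Max-semistability: a survey, *ProbStat Forum* 3 (2010) 11–24.

[12] S. I. Resnick, *Extreme Values, Regular Variation, and Point Processes*, Springer, 1987.

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[14] S. B. Nadler, Jr., *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[15] C. Bonatti, J. Carnevale and M. Triestino, Non-locally discrete actions on the circle with at most $N$ fixed points, arXiv:2306.11517 (2023).

[16] J. V. Whittaker, A mountain-climbing problem, *Canad. J. Math.* 18 (1966) 873–882.
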